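\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nematic flow beyond the hemisphere]{Leray--Hopf solutions of the nematic liquid crystal flow in dimension three beyond the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Wang constructed global Leray--Hopf solutions of the simplified Ericksen--Leslie system in dimension three for initial directors in a fixed hemisphere. We allow the hemisphere to depend on the point. On any domain and for any $L^2$ velocity, this yields a solution on an explicit time interval, in particular for every uniformly continuous director of finite energy. The solution is global if the domain is thin. It is also global if the boundary values lie strictly inside a hemisphere which the director leaves by an amount small in $L^1$. We obtain further global solutions at large viscosity, and for reflection symmetric data of any size with a point defect. The global results include directors that cover the whole sphere. All solutions satisfy the momentum equation with the Ericksen stress and the exact energy inequality.
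\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a connected open set, not necessarily bounded or smooth. We study the simplified Ericksen--Leslie system for a velocity $u$, a pressure $P$ and a director $d$ with values in the unit sphere $\Sp^2$:
\begin{equation}\label{EL}
\begin{cases}
\partial_t u+u\cdot\nabla u-\nu\Delta u+\nabla P=-\nabla\cdot(\nabla d\odot\nabla d),\\
\nabla\cdot u=0,\\
\partial_t d+u\cdot\nabla d=\Delta d+|\nabla d|^2d
\end{cases}
\qquad\text{in }\Omega\times(0,T),
\end{equation}
subject to
\begin{equation}\label{IBC}
(u,d)=(u_0,d_0)\ \text{ at }t=0,\qquad (u,d)=(0,d_0)\ \text{ on }\partial\Omega\times(0,T).
\end{equation}
The matrix $\nabla d\odot\nabla d=(\partial_id\cdot\partial_jd)_{i,j}$ is the Ericksen stress, and $\nu>0$ is the viscosity. The elastic and relaxation constants have been set equal to one.

Lin \cite{Lin} introduced \eqref{EL} as a model for nematic liquid crystals, and Lin--Liu \cite{LL} analyzed its Ginzburg--Landau approximation. In the plane, global weak solutions are due to Lin--Lin--Wang \cite{LLW} and Hong \cite{Hong}. In dimension three, Wang \cite{Wang} and Hineman--Wang \cite{HW} proved well-posedness under smallness conditions in scaling invariant spaces, and Huang--Lin--Liu--Wang \cite{HLLW} found smooth solutions that blow up.

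For large data of finite energy, the difficulty is that the energy bounds the Ericksen stress only in $L^1$, so that it may concentrate along an approximating sequence. Lin--Wang \cite{LW} excluded this by a blow-up analysis and obtained global Leray--Hopf solutions when
\begin{equation}\label{hemi}
d_0^3\ge0\quad\text{a.e. in }\Omega.
\end{equation}
Their theorem has been extended to compressible flows \cite{LLaiW}, to non-isothermal flows \cite{DLW}, and by Brandt--Nguyen \cite{BN} to arbitrary bounded open sets and to a fluid containing a rigid body. These extensions keep \eqref{hemi}. Kortum--Wang \cite{KW} replace it by axial symmetry without swirl. For general data there are measure-valued solutions, whose stress contains a defect measure; see Lasarzik \cite{Las}.

Our aim is to go beyond \eqref{hemi} without weakening the notion of solution. Let $\cV$ be the space of divergence free fields in $C_0^\infty(\Omega,\R^3)$, and let $\mathbf H$ and $\mathbf J$ be its closures in $L^2$ and $H^1$. By \emph{data} we mean a pair $u_0\in\mathbf H$, $d_0\in H^1_\loc(\Omega,\Sp^2)$ with
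\[
E_0:=\int_\Omega\big(|u_0|^2+|\nabla d_0|^2\big)<\infty .
\]
We write $f^\pm=\max\{\pm f,0\}$.

\begin{defn}\label{def}
A pair $(u,d)$ is a \emph{Leray--Hopf solution} of \eqref{EL}--\eqref{IBC} on $[0,T)$ if the following hold.
\begin{itemize}
\item[(i)] $|d|=1$ a.e., $u\in L^2_\loc([0,T),\mathbf J)$, and $(u,d-d_0)$ is weakly continuous from $[0,T)$ to $\mathbf H\times H^1_0(\Omega,\R^3)$, with value $(u_0,0)$ at $t=0$.
\item[(ii)] The third equation of \eqref{EL} holds in distributions, and for each $\varphi\in\cV$,
\begin{equation}\label{mom}
\frac{d}{dt}\int_\Omega u\cdot\varphi=\int_\Omega(u\otimes u+\nabla d\odot\nabla d-\nu\nabla u):\nabla\varphi\quad\text{in }\mathcal D'(0,T).
\end{equation}
\item[(iii)] With $\tau=\Delta d+|\nabla d|^2d$, for every $t\in[0,T)$,
\begin{equation}\label{energy}
\int_\Omega\big(|u|^2+|\nabla d|^2\big)(t)+2\int_0^t\!\!\int_\Omega\big(\nu|\nabla u|^2+|\tau|^2\big)\le E_0 .
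\end{equation}
\end{itemize}
The solution is \emph{global} if $T=\infty$.
\end{defn}

In the main theorem, the north pole in \eqref{hemi} is replaced by a vector field $p(x)$.

\begin{thm}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $(u_0,d_0)$ be data. Suppose that
\begin{equation}\label{moving}
d_0(x)\cdot p(x)\ge\kappa>0\quad\text{for a.e. }x\in\Omega,
\end{equation}
where $p:\R^3\to\R^3$ is $L$-Lipschitz and $|p|\le1$. Let $\ell>0$ be any number such that
\begin{equation}\label{ell}
L^2\ell\Big(\ell+\frac{E_0}{\nu}\Big)\le c_0\kappa^2 .
\end{equation}
Then there is a Leray--Hopf solution on $[0,\ell^2)$. There is a global Leray--Hopf solution in each of the following cases.
\begin{itemize}
\item[(a)] $\Omega$ lies between two parallel planes at distance $\ell$.
\item[(b)] For some $a\in(0,1]$ and $M>0$, we have $(a-d_0^3)^+\in H_0^1(\Omega)$,
\[
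\int_\Omega\big((a-d_0^3)^+\big)^2\le M\ell^3,\qquad\text{and}\qquad\int_\Omega(d_0^3)^-\le\delta\ell^3,
\]
where $\delta>0$ depends only on $\kappa$, $a$ and $M$.
\end{itemize}
\end{thm}

If $p$ is constant, then \eqref{ell} holds for every $\ell$. The limiting case of a constant unit vector $p$ with $\kappa=0$ is the theorem of \cite{LW}. In (b), the first condition says that $d_0^3\ge a$ on $\partial\Omega$, and $M$ need not be small. The last condition takes the place of \eqref{hemi}, which reads $\int_\Omega(d_0^3)^-=0$. Condition \eqref{moving} puts no restriction on the range of a continuous map, and we obtain the following.

\begin{cor}\label{cont}
\begin{itemize}
\item[(i)] For all data with $d_0$ uniformly continuous, there is a Leray--Hopf solution on an interval $[0,T_0)$, where $T_0>0$ depends only on $E_0/\nu$ and the modulus of continuity of $d_0$.
\item[(ii)] Let $\Omega$ be bounded, and let $d_*\in C(\overline\Omega,\Sp^2)$ satisfy $d_*^3\ge0$ in $\Omega$ and $d_*^3>0$ on $\partial\Omega$. For every $E>0$ there is $\epsilon>0$ such that all data with $E_0\le E$ and $\|d_0-d_*\|_{L^\infty}\le\epsilon$ have a global Leray--Hopf solution.
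\end{itemize}
\end{cor}

When the viscosity is large, it suffices that the harmonic map heat flow reaches an open hemisphere at some later time.

\begin{thm}\label{viscous}
Let $\bar d:\Omega\times[0,T]\to\Sp^2$ be a classical solution of $\partial_t\bar d=\Delta\bar d+|\nabla\bar d|^2\bar d$, uniformly Lipschitz in $x$, with $\bar d-\bar d(0)\in L^\infty_tH^1_0\cap H^1_tL^2_x$ and $\inf_\Omega\bar d^3(T)>0$. There is $\delta>0$, depending only on $\bar d$, such that all data with
\[
\|d_0-\bar d(0)\|_{L^\infty}\le\delta\qquad\text{and}\qquad E_0\le\delta\nu
\]
have a global Leray--Hopf solution.
\end{thm}

The last theorem involves no smallness. Let $R_i$ be the reflection $x_i\mapsto-x_i$.

\begin{thm}\label{defect}
Suppose that $0\in\Omega$ and $R_i\Omega=\Omega$, and that the data satisfy
\begin{equation}\label{mirror}
u_0\circ R_i=R_iu_0,\qquad d_0\circ R_i=R_id_0,\qquad x_id_0^i\ge0
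\end{equation}
a.e., for $i=1,2,3$. Then there is a global Leray--Hopf solution that satisfies \eqref{mirror} at all times.
\end{thm}

An example is a ball with the radial anchoring $x/|x|$. At every time the director in Theorem \ref{defect} has degree one on almost every small sphere about the origin, so it carries a point defect.

\begin{rem}
All our solutions share the property noted in \cite[Remark 1.2]{LW}. For a.e.\ $t$ the map $d(t)$ is a suitable approximated harmonic map, that is,
\begin{equation}\label{stat}
\int_\Omega\Big[\big(\nabla d\odot\nabla d-\tfrac12|\nabla d|^2I\big):\nabla Y+\tau\cdot(Y\cdot\nabla d)\Big]=0,\qquad Y\in C_0^\infty(\Omega,\R^3).
\end{equation}
\end{rem}

\begin{rem}
For every $\Omega$, $\nu$ and $u_0\in\mathbf H$, case (b) applies to some smooth surjective $d_0$. Take a smooth map $d_*$, equal to $(0,0,1)$ outside a compact subset of $\Omega$, whose image is $\{y\in\Sp^2:y^3\ge\frac12\}$. Each point of $\Sp^2$ is within the angle $2\pi/3$ of a value of $d_*$. Hence $\Sp^2$ is covered by finitely many caps $C_j=\{y\cdot p_j>\frac13\}$, $|p_j|=1$, such that $d_*(x_j)\in C_j$ for distinct points $x_j\in\Omega$. Define $d_0$ by changing $d_*$ in each $B_r(x_j)$ so that this ball is mapped onto $\overline{C_j}$, with gradient $O(1/r)$.

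For small $r$, \eqref{moving} holds with $\kappa=\frac13$ and $p=d_*+\sum_j\chi_j(p_j-d_*)$, where the $\chi_j$ are fixed cutoffs near the $x_j$. The energy stays bounded as $r\to0$, so $\ell$ can be fixed. With $a=\frac12$, both integrals in (b) are $O(r^3)$.
\end{rem}

\begin{rem}
We do not prove global existence, in the sense of Definition \ref{def}, for all data. Theorem \ref{main} does not apply to directors with point defects, and for a general smooth director it gives no information after time $\ell^2$.
\end{rem}

The solutions are limits of Ginzburg--Landau approximations. The proof of Theorem \ref{main} has three steps.

\begin{itemize}
\item[(i)] We correct $d\cdot p$ to a positive supersolution of the linear equation satisfied by the components of $d$. The velocity is supercritical as a drift. However, Nash's bounds do not depend on a divergence free drift, and as a source term $u\cdot\nabla p$ is subcritical.
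\item[(ii)] The supersolution controls the growth of $(d^3)^-$, while diffusion spreads $(d^3)^+$. In case (b), the director therefore enters the open upper hemisphere by time $\ell^2$.
\item[(iii)] Wherever a component of the director is positive, the equation for its logarithm forces strong convergence in $L^2_tH^1_x$. This takes the place of the blow-up analysis of \cite{LW}.
\end{itemize}

The approximation, and the plan of combining a maximum principle with a compactness theorem, come from \cite{LL,LW}. The smoothing and logarithmic estimates follow the methods of Nash \cite{Nash} and Moser \cite{Moser}. Dividing by a height function to remove the quadratic term is a device of J\"ager--Kaul \cite{JK} and Kendall \cite{Ken}.

Section 2 sets up the approximation and the maximum principle. Section 3 contains the pointwise estimates, and Section 4 the compactness results. The theorems are proved in Section 5.

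\section{Maximum principle for the Ginzburg--Landau approximation}

Choose finite dimensional spaces $X_1\subset X_2\subset\dots\subset\cV$ such that each $\varphi\in\cV$ is the $C^1$ limit of a sequence in $\bigcup_kX_k$ supported in one compact subset of $\Omega$. We look for $u_k(t)\in X_k$ and $d_k(t)\in d_0+H_0^1(\Omega,\R^3)$ such that
\begin{equation}\label{GL}
\begin{cases}
\displaystyle\frac d{dt}\int_\Omega u_k\cdot\varphi=\int_\Omega(u_k\otimes u_k+\nabla d_k\odot\nabla d_k-\nu\nabla u_k):\nabla\varphi,\qquad\varphi\in X_k,\\[2mm]
\cL_kd_k=V_kd_k .
\end{cases}
\end{equation}
Here $d_k(0)=d_0$, $u_k(0)$ is the $L^2$ projection of $u_0$ on $X_k$, and
\[
\cL_k=\partial_t+u_k\cdot\nabla-\Delta,\qquad V_k=k^2(1-|d_k|^2)^+.
\]
We also set
\[
\tau_k=\Delta d_k+V_kd_k,\qquad e_k=\tfrac12|\nabla d_k|^2+\frac{V_k^2}{4k^2},\qquad\sigma_k=\tfrac12(1-|d_k|^2).
\]
On a bounded time interval, $\cW$ denotes the space $L^\infty_tH^1_0(\Omega)\cap H^1_tL^2(\Omega)$.

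\begin{lemma}\label{approx}
Problem \eqref{GL} has a unique global solution with $(u_k,d_k-d_0)$ continuous in $X_k\times H_0^1$ and $d_k-d_0\in\cW$ on bounded intervals. It satisfies
\begin{equation}\label{energyk}
\int_\Omega\big(|u_k|^2+2e_k\big)(t)+2\int_0^t\!\!\int_\Omega\big(\nu|\nabla u_k|^2+|\tau_k|^2\big)\le E_0
\end{equation}
for all $t$. For a.e.\ $t$ and all $Y\in C_0^\infty(\Omega,\R^3)$,
\begin{equation}\label{statk}
\int_\Omega\Big[(\nabla d_k\odot\nabla d_k-e_kI):\nabla Y+\tau_k\cdot(Y\cdot\nabla d_k)\Big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
The functional $v\mapsto\frac12\|\nabla(d_0+v)\|_2^2$, with domain $H_0^1$, is convex and lower semicontinuous on $L^2$. By \cite[Theorem 3.6 and Lemma 3.3]{Bre}, for $f\in L^2_tL^2_x$ and $v(0)\in H_0^1$ the equation $\partial_tv-\Delta(d_0+v)=f$ has a unique solution in $\cW$. Moreover, $\|\nabla(d_0+v)\|_2^2$ is absolutely continuous, with derivative $-2\int_\Omega\Delta(d_0+v)\cdot\partial_tv$. In particular $v\in C_tH_0^1$. On intervals of length at most one, two solutions with the same initial value satisfy $\|v_1-v_2\|_{C_tH^1}\le C\|f_1-f_2\|_{L^2_tL^2_x}$.

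The map $y\mapsto(1-|y|^2)^+y$ is Lipschitz and vanishes on $\Sp^2$. Hence $V_kd_k-u_k\cdot\nabla d_k\in L^2$ is a Lipschitz function of $(u_k,d_k-d_0)$ on bounded subsets of $X_k\times H_0^1$. The same is true of the right side of the first equation in \eqref{GL}. The contraction principle gives a unique local solution.

By interior regularity $d_k\in L^2_tH^2_\loc$, and $\sum_j\partial_j(\partial_id_k\cdot\partial_jd_k-e_k\delta_{ij})=\partial_id_k\cdot\tau_k$. This is \eqref{statk}. Next,
\[
\frac d{dt}\int_\Omega e_k=-\int_\Omega\tau_k\cdot\partial_td_k=-\int_\Omega|\tau_k|^2+\int_\Omega\tau_k\cdot(u_k\cdot\nabla d_k).
\]
Taking $\varphi=u_k$ in \eqref{GL} and $Y=u_k$ in \eqref{statk}, we obtain \eqref{energyk}. Since $X_k$ has finite dimension, \eqref{energyk} also bounds $\partial_td_k$ in $L^2_tL^2_x$ on bounded intervals. Thus the solution is global.
\end{proof}

In the rest of this section and in the next, $k$ is fixed and is omitted as a subscript. We often use the chain rule
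\begin{equation}\label{chain}
\cL G(v)=DG(v)\cdot\cL v-\sum_jD^2G(v)(\partial_jv,\partial_jv).
\end{equation}
By mollification it holds if $v$ is bounded, $\nabla v\in L^2_\loc$, $\partial_tv,\Delta v\in L^1_\loc$, and $G$ is $C^2$ near the closed convex hull of the range of $v$. It needs only $u\in L^2_\loc$.

\begin{lemma}\label{MP}
Let $U\subset\Omega$ be open, and let $y,\nabla y,\partial_ty,f\in(L^2+L^\infty)(U\times(t_0,t_1))$. Suppose that $y(t_0)\le0$ and that $y\le\zeta$ for some $\zeta\in L^2_tH_0^1(U)$. If $\cL y\le f$ in distributions, and $f\le Cy$ a.e.\ on $\{y>0\}$ for some constant $C$, then $y\le0$.
\end{lemma}

\begin{proof}
Let $\omega=e^{-|x|}$. The function $\omega y^+$ is in $L^2_tH^1(U)$ and lies between $0$ and $\zeta^+$, so it belongs to $L^2_tH_0^1(U)$. We may therefore test with $\omega^2y^+$:
\[
\frac12\frac d{dt}\int\omega^2(y^+)^2+\int\omega^2|\nabla y^+|^2\le\int\omega^2\big[(2+|u|)y^+|\nabla y^+|+C(y^+)^2\big].
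\]
Since $u$ is bounded, the inequalities of Young and Gronwall give $y^+=0$.
\end{proof}

For a unit vector $\xi$, apply the lemma to $y=d\cdot\xi-1$ with $\zeta=|d-d_0|$. Since $V=0$ on $\{y>0\}$, we get $y\le0$. Hence $|d|\le1$, and
\begin{equation}\label{sigma}
V=2k^2\sigma,\qquad\cL\sigma=|\nabla d|^2-V|d|^2 .
\end{equation}

For $c\in L^\infty$ and $f\in L^2_tL^2_x$, the equation $\cL y=cy+f$ with initial value in $H_0^1$ has a unique solution in $\cW$. Let $S(t,s)$ be the solution operator for $c=f=0$, extended to $L^2$ by continuity. The next lemma is Nash's estimate \cite{Nash}.

\begin{lemma}\label{nash}
The operator $S(t,s)$ preserves positivity, is a contraction in $L^2$, and satisfies
\begin{equation}\label{smooth}
\|S(t,s)f\|_\infty\le C(t-s)^{-\frac3{2r}}\|f\|_r,\qquad r=1,2,6,
\end{equation}
with an absolute constant $C$. If $\Omega$ lies between parallel planes at distance $\ell$, the bound for $r=6$ holds with the additional factor $e^{-(t-s)/\ell^2}$.
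\end{lemma}

\begin{proof}
By Lemma \ref{MP}, $S$ preserves positivity and contracts the $L^\infty$ norm. Its adjoint is an operator of the same kind, with drift $-u$ and reversed time. Hence $S$ also contracts the $L^1$ norm. Since $\nabla\cdot u=0$, Nash's inequality gives, for $y=S(t,s)f$,
\[
\frac d{dt}\|y\|_2^2=-2\|\nabla y\|_2^2\le-c\|y\|_2^{10/3}\|f\|_1^{-4/3}.
\]
Thus $\|S\|_{L^1\to L^2}\le C(t-s)^{-3/4}$. The same bound for the adjoint proves the case $r=2$. Composition gives $r=1$, and interpolation with $L^\infty$ gives $r=6$.

Between two planes, Poincar\'e's inequality gives $\|S\|_{L^2\to L^2}\le e^{-\pi^2(t-s)/\ell^2}$. Use this on the first half of $(s,t)$ and the case $r=2$ on the second half. After interpolation the additional factor is $e^{-\pi^2(t-s)/(6\ell^2)}$.
\end{proof}

We record two consequences. First, by Lemma \ref{MP},
\begin{equation}\label{sub}
F\in\cW,\quad\cL F\le0\qquad\Longrightarrow\qquad F(t)\le S(t,s)F(s).
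\end{equation}
Second, given $t_0\ge0$, let $Z(t)=\int_{t_0}^tS(t,s)|u(s)|\,ds$. Then $Z\in\cW$ and $\cL Z=|u|$. By \eqref{energyk} and Sobolev's inequality, $\|u\|_{L^2_tL^6_x}^2\le CE_0/\nu$. So \eqref{smooth} with $r=6$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{Z}
0\le Z\le C(\ell E_0/\nu)^{1/2}\qquad\text{for }t_0\le t\le t_0+\ell^2 .
\end{equation}
If $\Omega$ lies between parallel planes at distance $\ell$, this holds for all $t\ge t_0$.

\section{Pointwise estimates in a moving hemisphere}

We first construct the supersolution on which the other estimates rest.

\begin{lemma}\label{barrier}
There is an absolute constant $c_0>0$ for which the following holds. Let $p:\R^3\to\R^3$ be $L$-Lipschitz with $|p|\le1$. Suppose that $d(t_0)\cdot p\ge\kappa>0$ in $\Omega$ and that \eqref{ell} holds. Put $\beta=\kappa/5$. Then $d\cdot p\ge\beta$ on $\Omega\times[t_0,t_0+\ell^2]$, and on this set there is a function $h$ with
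\begin{equation}\label{h}
\beta\le h\le1,\qquad\cL h\ge(1+\beta)Vh .
\end{equation}
If $\Omega$ lies between parallel planes at distance $\ell$, the same is true for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Mollify $p$ at scale $\beta/L$; if $L=0$, leave it unchanged. This gives a smooth $L$-Lipschitz field $\tilde p$ with
\[
|\tilde p|\le1,\qquad|\tilde p-p|\le\beta,\qquad\beta^{-1}|\nabla\tilde p|^2+|\Delta\tilde p|\le A:=C_1L^2/\beta,
\]
where $C_1$ is absolute. In particular $d(t_0)\cdot\tilde p\ge4\beta$.

We need a function $z$ such that
\begin{equation}\label{z}
0\le z\le\beta,\qquad\cL z\ge A+L|u| .
\end{equation}
In the general case take $z=A(t-t_0)+2LZ$. In the second case we may assume that $\Omega\subset\{0<x_3<\ell\}$, and we take $z=\frac A2x_3(\ell-x_3)+2LZ$. In both cases $\cL z\ge A+(2L-A\ell)|u|$. By \eqref{ell} and \eqref{Z},
\[
A\ell\le C\sqrt{c_0}\,L,\qquad0\le z\le A\ell^2+CL(\ell E_0/\nu)^{1/2}\le C(c_0+\sqrt{c_0})\beta .
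\]
So \eqref{z} holds if $c_0$ is small.

Now define
\[
h=d\cdot\tilde p+\beta\sigma+z-3\beta .
\]
This function has the regularity required in \eqref{chain} and in Lemma \ref{MP}. Since $\sigma+|d|^2\le1$ and $z\le\beta$,
\begin{equation}\label{alg}
d\cdot\tilde p-\beta|d|^2\ge h+\beta .
\end{equation}
From \eqref{GL} and \eqref{sigma},
\[
\cL h=V\big(d\cdot\tilde p-\beta|d|^2\big)+\beta|\nabla d|^2-2\nabla d:\nabla\tilde p+d\cdot(u\cdot\nabla\tilde p-\Delta\tilde p)+\cL z .
\]
We have $\beta|\nabla d|^2-2\nabla d:\nabla\tilde p\ge-\beta^{-1}|\nabla\tilde p|^2$ and $|u\cdot\nabla\tilde p|\le L|u|$. Therefore \eqref{z} and \eqref{alg} give
\begin{equation}\label{Lh}
\cL h\ge V(h+\beta).
\end{equation}
In particular $\cL(\beta-h)\le V(\beta-h)$. Moreover,
\[
\beta-h\le4\beta-d\cdot\tilde p\le|d-d(t_0)|,
\]
and the right side is in $L^2_tH_0^1$ and vanishes at $t_0$. Lemma \ref{MP} gives $h\ge\beta$. By \eqref{alg}, $h\le1$ and $d\cdot\tilde p\ge2\beta$, so $d\cdot p\ge\beta$. Finally \eqref{Lh} and $h\le1$ give \eqref{h}.
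\end{proof}

\begin{lemma}\label{enter}
In case {\rm(b)} of Theorem \ref{main}, with $\delta=\delta(\kappa,a,M)$ small, there is $b=b(a,M)>0$ such that $d^3\ge b$ on $\Omega\times[\ell^2,\infty)$.
\end{lemma}

\begin{proof}
We have $(d_0^3)^-=((a-d_0^3)^+-a)^+\in H_0^1$. Let $y\in\cW$ solve
\[
\cL y=Vy,\qquad y(0)=(d_0^3)^-
\]
on $[0,\ell^2]$, and put $W=d^3+y$. Then $\cL W=VW$ and $W(0)=(d_0^3)^+$. Let $h$ be given by Lemma \ref{barrier} with $t_0=0$. Lemma \ref{MP} shows that $0\le y\le h/\beta$. Since
\begin{equation}\label{bdry}
a-W\le a-d^3\le(a-d_0^3)^++|d-d_0|,
\end{equation}
it also shows that $W\ge0$.

\smallskip
\noindent\emph{Step 1: an upper bound for $y$.}
Let $q=1+1/\beta$ and $F=y^qh^{1-q}$. Then $F\in\cW$. The function $(y,h)\mapsto(y^+)^qh^{1-q}$ is convex and $C^2$ for $h>0$. By \eqref{chain} and \eqref{h},
\[
\cL F\le\big(q-(q-1)(1+\beta)\big)VF=0 .
\]
Now $y^q\le F$ and $F(0)\le\beta^{1-q}(d_0^3)^-$. So \eqref{sub} and \eqref{smooth} with $r=1$ give
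\begin{equation}\label{upper}
\|y(\ell^2)\|_\infty^q\le C\beta^{1-q}\delta .
\end{equation}

\smallskip
\noindent\emph{Step 2: a lower bound for $W$.}
Since $\cL W\ge0$, every convex nonincreasing Lipschitz function of $W$ is a subsolution. By \eqref{bdry}, $(a-W)^+\in\cW$. By \eqref{sub} its $L^2$ norm does not increase, so
\[
|\{W(t)<a/2\}|\le m:=4M\ell^3/a^2 .
\]
For $0<\eta<a/2$, let
\[
g=\Big(\log\frac{a}{2(W+\eta)}\Big)^+ .
\]
This is a subsolution in $\cW$, and $g(t)$ vanishes outside a set of measure at most $m$. Test $\cL W\ge0$ with $g/(W+\eta)$. The transport term integrates to zero, and we obtain
\[
\frac12\frac d{dt}\|g\|_2^2\le-\int_\Omega(1+g)|\nabla g|^2\le-\frac49\|\nabla g^{3/2}\|_2^2\le-c\|g\|_9^3\le-c\,m^{-7/6}\|g\|_2^3 .
\]
Hence $\|g(t)\|_2\le Cm^{7/6}/t$, independently of $\eta$. Apply \eqref{sub} and \eqref{smooth} with $r=2$ on $[\ell^2/2,\ell^2]$. This gives $\|g(\ell^2)\|_\infty\le C(M/a^2)^{7/6}$. Letting $\eta\to0$, we find
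\begin{equation}\label{lower}
W(\ell^2)\ge2b:=\frac a2\exp\big(-C(M/a^2)^{7/6}\big).
\end{equation}

\smallskip
Choose $\delta$ so that the right side of \eqref{upper} is at most $b^q$. Then $d^3(\ell^2)\ge b$ by \eqref{lower}. For later times we apply Lemma \ref{MP} to $b-d^3$, using $\cL(b-d^3)\le V(b-d^3)$, $b\le a$ and \eqref{bdry}.
\end{proof}

\begin{lemma}\label{follow}
In the setting of Theorem \ref{viscous}, let $a=\inf_\Omega\bar d^3(T)$. There are $\delta>0$ and times $0=t_0<\dots<t_N=T$, depending only on $\bar d$, such that for all large $k$,
\[
d\cdot\bar d(t_j)\ge\tfrac1{10}\ \text{ on }\Omega\times[t_j,t_{j+1}],\qquad d^3\ge\tfrac a2\ \text{ on }\Omega\times[T,\infty).
\]
\end{lemma}

\begin{proof}
Each $\bar d(t)$ has an $L$-Lipschitz extension to $\R^3$ with values in the unit ball, with $L$ independent of $t$. Choose $\ell$ such that $L^2\ell(\ell+1)\le c_0/4$ and $N=T/\ell^2$ is an integer. Let $t_j=j\ell^2$ and $\delta\le1$.

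Put $v=d-\bar d$ and $y=(|v|^2+k^{-2})^{1/2}$. We have
\[
\cL v=Vd-|\nabla\bar d|^2\bar d-u\cdot\nabla\bar d,\qquad v\cdot d=\tfrac12|v|^2-\sigma,\qquad-v\cdot\bar d=\tfrac12|v|^2+\sigma .
\]
Since $y$ is a convex function of $v$,
\[
y\,\cL y\le v\cdot\cL v\le\tfrac12\big(V+|\nabla\bar d|^2\big)|v|^2+\big(|\nabla\bar d|^2-2k^2\sigma\big)\sigma+L|u||v| .
\]
The middle term is at most $|\nabla\bar d|^4/(8k^2)\le|\nabla\bar d|^4y^2/8$. Hence
\[
\cL y\le(V+K)y+L|u|,\qquad K=K(L).
\]

Suppose that $\epsilon_j:=\|y(t_j)\|_\infty\le\frac12$. Then $d(t_j)\cdot\bar d(t_j)\ge\frac12$, and Lemma \ref{barrier} applies on $[t_j,t_{j+1}]$ with $\beta=\frac1{10}$. Take $h$ and $Z$ on this interval, and set
\[
\hat y=y-LZ+L\|Z\|_\infty-10\big(\epsilon_j+L\|Z\|_\infty\big)e^{K(t-t_j)}h .
\]
Then $\cL\hat y\le(V+K)\hat y$ and $\hat y\le y-\epsilon_j\le|v-v(t_j)|$. Lemma \ref{MP} gives $\hat y\le0$. By \eqref{Z},
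\[
\epsilon_{j+1}\le10e^{K\ell^2}\big(\epsilon_j+CL\sqrt{\ell\delta}\big).
\]
Since $\epsilon_0\le\delta+1/k$, induction gives $\epsilon_j\le a/2\le\frac12$ for all $j\le N$, if $\delta$ is small and $k$ is large. In particular $d^3(T)\ge a/2$. This bound persists by Lemma \ref{MP}, with $\zeta=|d-d(T)|$.
\end{proof}

\section{$H^1$-compactness of the approximate directors}

We first pass to the weak limit, which is possible for any data. By \eqref{GL} and \eqref{energyk}, $d_k(t)-d_k(s)=f_1+f_2$ with $\|f_1\|_2^2\le E_0|t-s|$ and $\|f_2\|_1\le E_0|t-s|$. Since $|d_k|\le1$, it follows that
\begin{equation}\label{time}
\|d_k(t)-d_k(s)\|_2^2\le CE_0|t-s| .
\end{equation}
For $\varphi\in X_j$, the functions $t\mapsto\int u_k\cdot\varphi$ with $k\ge j$ are uniformly Lipschitz. By the theorems of Arzel\`a--Ascoli and Rellich, there is a subsequence along which
\[
(u_k,d_k-d_0)(t)\rightharpoonup(u,d-d_0)(t)\ \text{ in }\mathbf H\times H_0^1,\qquad d_k(t)\to d(t)\ \text{ in }L^2_\loc,
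\]
locally uniformly in $t\ge0$. We may also assume that $(\nabla u_k,\tau_k)\rightharpoonup(\nabla u,\tau)$ in $L^2(\Omega\times(0,\infty))$.

For compact $K\subset\Omega$ and $\theta>0$, Poincar\'e's inequality on small cubes provides finitely many $\psi_j\in L^2$ such that $\|f\|_{L^2(K)}^2\le\theta\|\nabla f\|_2^2+\sum_j(\int f\cdot\psi_j)^2$. Applying this to $u_k-u$ gives $u_k\to u$ in $L^2_\loc(\Omega\times[0,\infty))$.

From now on $k$ runs through this subsequence. We say that the convergence is \emph{strong} in an open set $Q\subset\Omega\times(0,\infty)$ if
\[
|\nabla(d_k-d)|^2+k^2(1-|d_k|^2)^2\to0\quad\text{in }L^1_\loc(Q).
\]
This quantity is bounded in $L^\infty_tL^1_x$, so finitely many time slices may be ignored when proving strong convergence.

\begin{lemma}\label{limit}
The pair $(u,d)$ has all the properties in Definition \ref{def} on $[0,\infty)$, except possibly \eqref{mom}. If the convergence is strong in $\Omega\times(0,T)$, then $(u,d)$ is a Leray--Hopf solution on $[0,T)$ and satisfies \eqref{stat} for a.e.\ $t<T$.
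\end{lemma}

\begin{proof}
Property (i) follows from the convergences above and \eqref{energyk}. In the limit $\partial_td+u\cdot\nabla d=\tau$, and so $\tau\cdot d=0$. As in Chen \cite{Chen}, the identity $\sum_j\partial_j(\partial_jd_k\times d_k)=\tau_k\times d_k$ passes to the weak limit. For a.e.\ $t$ we test the limit identity with $\psi\times d$, where $\psi\in C_0^\infty(\Omega,\R^3)$. This gives
\[
-\int_\Omega\big(\nabla d:\nabla\psi-|\nabla d|^2d\cdot\psi\big)=\int_\Omega\tau\cdot\psi .
\]
Thus $\tau=\Delta d+|\nabla d|^2d$, which proves the director equation. Inequality \eqref{energy} follows from \eqref{energyk} by lower semicontinuity. Under strong convergence we can pass to the limit in the first equation of \eqref{GL} and in \eqref{statk}, after integrating against a test function of $t$. Density of the test fields gives \eqref{mom} and \eqref{stat}.
\end{proof}

\begin{lemma}\label{strong}
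Let $B\Subset\Omega$ be a ball, $Q=B\times(t_1,t_2)$ and $\xi\in\R^3$. Suppose that $w_k=d_k\cdot\xi$ is positive a.e.\ in $Q$ and that $\log w_k$ is bounded in $L^2_tH^1_x(Q)$. Then the convergence is strong in $Q$. In particular, this is so if $w_k\ge c>0$ in $Q$ for all large $k$.
\end{lemma}

\begin{proof}
Let $w=d\cdot\xi$. Since $w_k\to w$ in measure, Fatou's lemma shows that $w>0$ a.e., and then $\log w_k\rightharpoonup\log w$ in $L^2_tH^1_x(Q)$. Write $\cL_\infty=\partial_t+u\cdot\nabla-\Delta$. By Lemma \ref{limit}, $\partial_tw,\Delta w\in L^1(Q)$ and $\cL_\infty w=|\nabla d|^2w$. For $\eta>0$, the chain rule gives
\[
\cL_\infty\log(w+\eta)=|\nabla d|^2\frac w{w+\eta}+\frac{|\nabla w|^2}{(w+\eta)^2}.
\]
Let $\eta\downarrow0$. The left side converges in distributions and the right side increases. Hence
\begin{equation}\label{loglimit}
\cL_\infty\log w=|\nabla d|^2+|\nabla\log w|^2 .
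\end{equation}
In the same way $\cL_k\log w_k=V_k+|\nabla\log w_k|^2$. Adding \eqref{sigma}, we obtain
\begin{equation}\label{logk}
\cL_k(\log w_k+\sigma_k)=|\nabla d_k|^2+|\nabla\log w_k|^2+k^2(1-|d_k|^2)^2 .
\end{equation}

Write the transport term in \eqref{logk} in divergence form. Since $u_k\to u$ and $\sigma_k\to0$ in $L^2(Q)$, the left side of \eqref{logk} tends to that of \eqref{loglimit} in distributions. So for $0\le\zeta\in C_0^\infty(Q)$,
\[
\int_Q\zeta\big(|\nabla d_k|^2+|\nabla\log w_k|^2+k^2(1-|d_k|^2)^2\big)\longrightarrow\int_Q\zeta\big(|\nabla d|^2+|\nabla\log w|^2\big).
\]
The first two terms on the left are separately lower semicontinuous, and the third is nonnegative. Therefore $\int\zeta|\nabla d_k|^2\to\int\zeta|\nabla d|^2$, and the third term tends to zero. Together with the weak convergence of $\nabla d_k$, this proves the lemma.
\end{proof}

For Theorem \ref{defect} we need the logarithmic bound under a sign condition alone.

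\begin{lemma}\label{logbound}
Let $U\subset\Omega$ be open and connected, and let $|\xi|=1$. Suppose that $w_k=d_k\cdot\xi\ge0$ in $U\times(0,\infty)$ for all $k$, and that $w_0=d_0\cdot\xi\not\equiv0$ in $U$. Then the convergence is strong in $U\times(0,\infty)$.
\end{lemma}

\begin{proof}
Given a ball $B\Subset U$, choose a smooth connected open set $U'$ with $B\Subset U'\Subset U$ on which $w_0\not\equiv0$. Let $\lambda_1<\lambda_2$ be its first two Dirichlet eigenvalues, and let $\phi>0$ be the first eigenfunction, with $\int\phi^2=1$. For $g\in H^1(U')$ put $\bar g=\int g\phi^2$. Since $(g-\bar g)\phi$ is orthogonal to $\phi$,
\begin{equation}\label{poin}
\begin{split}
\int|\nabla g|^2\phi^2&=\int\big|\nabla\big((g-\bar g)\phi\big)\big|^2-\lambda_1\int(g-\bar g)^2\phi^2\\
&\ge(\lambda_2-\lambda_1)\int(g-\bar g)^2\phi^2 .
\end{split}
\end{equation}

For $0<\eta<1$, let $g=\log\frac2{w_k+\eta}\ge0$. The constants below do not depend on $k$ or $\eta$. By \eqref{chain}, $\cL_kg\le-|\nabla g|^2$. Multiplying by $\phi^2$ and using Young's inequality, we get
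\begin{equation}\label{ode}
\frac{d\bar g}{dt}+\frac12\int|\nabla g|^2\phi^2\le\frac12\int\big(\phi|u_k|+2|\nabla\phi|\big)^2\le C .
\end{equation}

By \eqref{time} there are $m,t_*>0$ such that $\int w_k(t)\phi^2\ge2m$ for $t\le t_*$. Since $w_k\le1$, the set $\{w_k(t)\ge m\}$ then has $\phi^2dx$-measure at least $m$. On this set $g\le\log(2/m)$. So \eqref{poin} and \eqref{ode} give
\[
\frac{d\bar g}{dt}\le C-c\Big(\big(\bar g-\log\tfrac2m\big)^+\Big)^2\qquad\text{on }(0,t_*).
\]
Hence $\bar g(t)\le C(1+1/t)$ on $(0,t_*]$, and $\bar g(t)\le C(1+t)$ afterwards by \eqref{ode}. Integrating \eqref{ode} and using \eqref{poin} again, we see that $g$ is bounded in $L^2(t_1,t_2;H^1(B))$ whenever $0<t_1<t_2<\infty$. Letting $\eta\to0$ yields the hypothesis of Lemma \ref{strong}.
\end{proof}

\section{Weak solutions of \eqref{EL} and proofs of the theorems}

By Lemma \ref{limit}, it remains in each case to prove strong convergence.

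\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Lemma \ref{barrier} gives $d_k\cdot p\ge\kappa/5$ on $\Omega\times[0,\ell^2]$ for all $k$. Each $x_0\in\Omega$ is therefore the center of a ball $B\Subset\Omega$ such that $d_k\cdot p(x_0)\ge\kappa/10$ on $B\times(0,\ell^2)$. By Lemma \ref{strong}, the convergence is strong in $\Omega\times(0,\ell^2)$. This proves the first assertion.

In case (a), the same argument applies on every bounded time interval. In case (b), Lemma \ref{enter} gives $d_k^3\ge b$ for $t\ge\ell^2$. Lemma \ref{strong} with $\xi=(0,0,1)$ then gives strong convergence in $\Omega\times(\ell^2,\infty)$, and hence in $\Omega\times(0,\infty)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cont}.}
Let $f:\Omega\to\Sp^2$ be uniformly continuous. The Lipschitz functions $x\mapsto\inf_{x'\in\Omega}(f^i(x')+N|x-x'|)$ converge to $f^i$ uniformly on $\Omega$ as $N\to\infty$. After projecting on the unit ball we obtain a field $p$ with $|p|\le1$ and $|p-f|\le\frac14$ in $\Omega$. Its Lipschitz constant depends only on the modulus of continuity of $f$.

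With $f=d_0$, condition \eqref{moving} holds for $\kappa=\frac12$, and (i) follows. For (ii) take $f=d_*$ and $\epsilon\le\frac14$. Again \eqref{moving} holds with $\kappa=\frac12$, and we can fix one $\ell$ for all data with $E_0\le E$. Let $3a=\min_{\partial\Omega}d_*^3$ and $\epsilon\le a$. Then $(a-d_0^3)^+$ vanishes near $\partial\Omega$, and the integral of its square is at most $4|\Omega|$. Also $\int_\Omega(d_0^3)^-\le\epsilon|\Omega|$. So case (b) applies when $\epsilon$ is small. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{viscous}.}
Use Lemma \ref{follow}. On $(t_j,t_{j+1})$, Lemma \ref{strong} applies near each $x_0\in\Omega$ with $\xi=\bar d(x_0,t_j)$. On $(T,\infty)$ it applies with $\xi=(0,0,1)$. Hence the convergence is strong in $\Omega\times(0,\infty)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{defect}.}
Enlarge the spaces $X_k$ so that they are invariant under the maps $\varphi\mapsto R_i\varphi\circ R_i$. By the uniqueness in Lemma \ref{approx}, $(u_k,d_k)$ has the symmetries in \eqref{mirror}.

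The set $\Omega_i=\Omega\cap\{x_i>0\}$ is connected, because a path in $\Omega$ can be folded into $\{x_i\ge0\}$ and then translated slightly. The function $d_k^i-d_0^i$ is odd in $x_i$, so its restriction belongs to $L^2_tH_0^1(\Omega_i)$. Lemma \ref{MP}, with $y=-d_k^i$ and $\zeta=|d_k^i-d_0^i|$, gives $d_k^i\ge0$ in $\Omega_i$. Thus \eqref{mirror} holds for $(u_k,d_k)$, and so for $(u,d)$, at all times.

For a.e.\ small $r$, the restriction of $d_0$ to $\partial B_r$ is in $H^1$ and satisfies $d_0\cdot x\ge0$. Normalizing $(1-s)d_0+sx/r$ joins it continuously in $H^1(\partial B_r,\Sp^2)$ to $x/r$. The degree of such maps is given by the Jacobian integral, is an integer, and is continuous in $H^1$; see \cite{BrN}. So $d_0$ has degree one on $\partial B_r$. A map into a great circle has zero Jacobian, and therefore no component $d_0^i$ vanishes identically.

Lemma \ref{logbound} now applies in each $\Omega_i$ and in its mirror image. These six sets cover $\Omega\setminus\{0\}$, so the convergence is strong in $(\Omega\setminus\{0\})\times(0,\infty)$.

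It remains to exclude concentration at the origin. In \eqref{statk} take $Y=\chi(x/r)x$, where $\chi\in C_0^\infty(B_2)$ equals one on $B_1$ and $r$ is small. In $B_r$,
\[
(\nabla d_k\odot\nabla d_k-e_kI):\nabla Y=|\nabla d_k|^2-3e_k\le-e_k .
\]
Consequently
\[
\int_{B_r}e_k\le C\int_{B_{2r}\setminus B_r}e_k+Cr\|\tau_k\|_2\|\nabla d_k\|_2 .
\]
Integrate in time, and use \eqref{energyk} and the strong convergence on the annulus:
\[
\limsup_{k\to\infty}\int_0^T\!\!\int_{B_r}e_k\le C\int_0^T\!\!\int_{B_{2r}}|\nabla d|^2+CrT^{1/2}E_0 .
\]
The right side tends to zero with $r$. Hence the convergence is strong in $\Omega\times(0,\infty)$. \qed

\end{document}
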